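\documentclass[reqno,10pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sW}{\mathsf W}
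\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\ff}{\mathsf f}
\newcommand{\fg}{\mathsf g}
\newcommand{\fh}{\mathsf h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Landau's two-fluid limit]{Landau's Two-Fluid Limit from the Kinetic Equations of a Condensed Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Zaremba--Nikuni--Griffin system for a condensed Bose gas, in the Thomas--Fermi approximation and with a smooth cutoff in the condensate exchange rate. We combine trilinear $L^2$ estimates for the collision terms with a compensating operator that recovers the derivative lost in the local mean field. This gives classical solutions near a stable condensed state, whose amplitude and lifespan do not shrink with the Knudsen number $\epsilon$. We prove that they converge, with rate $O(\epsilon)$ after an initial layer, to the solution of Landau's nonlinear two-fluid equations. This limit had been derived by formal expansions.

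\medskip
\noindent\textsc{Keywords.} Quantum Boltzmann equation, Bose--Einstein condensate, Singular Vlasov equation, Two-fluid limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The kinetic equations of a condensed Bose gas.}
Below its critical temperature a dilute Bose gas has two components. The condensate has density $n(t,x)>0$ and velocity $u(t,x)$, and the thermal cloud has phase space density $F(t,x,v)\geqslant0$. Zaremba, Nikuni and Griffin \cite{ZNG} describe them by
\begin{equation}\label{ZNG}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF-\nabla_xU\cdot\nabla_vF=\epsilon^{-1}(C_{22}+C_{12}),\\
&\partial_tn+\nabla\cdot(nu)=-\epsilon^{-1}\textstyle\int C_{12}\dd v,\\
&\partial_tu+\nabla\big(\tfrac12|u|^2+\mu\big)=0,\qquad\nabla\times u=0 .
\end{aligned}\right.
\end{equation}
Here $x\in\mathbb T^3$, $v\in\R^3$, and $0<\epsilon\leqslant1$ is the Knudsen number. With a coupling constant $g>0$, the Hartree--Fock potential and the chemical potential of the condensate are
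\[
U=2g(n+\tilde n),\qquad\mu=g(n+2\tilde n),\qquad\tilde n=\int F\dd v .
\]
As in the formal derivation in \cite{ZNG}, the quantum pressure is left out of $\mu$. This is the Thomas--Fermi approximation.

Collisions inside the cloud are given by the hard sphere operator
\[
C_{22}=\int\big[F'F_*'(1+F+F_*)-FF_*(1+F'+F_*')\big]\dd B,\qquad \mathrm dB=|V\cdot\sigma|\dd\sigma\dd V,
\]
where $(V,\sigma)\in\R^3\times\mathbb S^2$, $V_\|=(V\cdot\sigma)\sigma$, $V_\bot=V-V_\|$, and
\[
v_*=v+V,\qquad v'=v+V_\|,\qquad v_*'=v+V_\bot .
\]
Collisions that move a particle into or out of the condensate are given by
\begin{equation}\label{C12}
\int C_{12}\,\varphi\dd v=n\int b(v_2-u,v_3-u)\big[F_2F_3-F_1(1+F_2+F_3)\big](\varphi_1-\varphi_2-\varphi_3)\dd\Sigma .
\end{equation}
A subscript $i$ in \eqref{C12} means evaluation at $v_i$. Momentum and energy conservation are expressed by
\[
v_1=v_2+v_3-u,\qquad\mathrm d\Sigma=\boldsymbol\delta(\Phi)\dd v_2\dd v_3,\qquad\Phi=(v_2-u)\cdot(v_3-u)-gn,
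\]
with $\boldsymbol\delta$ the Dirac mass. In \cite{ZNG} the rate $b$ is constant. We cut it off: for a fixed reference density $n_0>0$ we assume
\begin{equation}\label{cut}
0\leqslant b\in C_c^\infty(\R^6\setminus\{q=q'\}),\qquad b(q,q')=b(q',q),\qquad b\not\equiv0\ \text{ on }\{q\cdot q'=gn_0\}.
\end{equation}
So $b$ may equal the physical constant on any compact set that avoids the diagonal. The limit equations will not depend on $b$.

We record the basic properties of \eqref{ZNG}. The operator $C_{22}$ is orthogonal to $1,v,|v|^2$, and $C_{12}$ is orthogonal to $v-u$ and $\frac12|v-u|^2+gn$. For a state $Y=(F,n,u)$ let $\sW(Y)=(\rho,j,e,u)$, where
\[
\rho=n+\tilde n,\quad j=nu+\int vF\dd v,\quad e=\tfrac12n|u|^2+\int\tfrac12|v|^2F\dd v+\mathcal V,\quad\mathcal V=\tfrac g2(n^2+4n\tilde n+2\tilde n^2).
\]
Since $\partial_n\mathcal V=\mu$ and $\partial_{\tilde n}\mathcal V=U$, solutions satisfy the conservation laws
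\begin{equation}\label{cons}
\partial_t\sW+\sum_k\partial_k\sF_k=0,
\end{equation}
in which the four fluxes are
\[
j,\quad\int v\otimes vF\dd v+nu\otimes u+\mathcal VI,\quad\int v\big(\tfrac12|v|^2+U\big)F\dd v+nu\big(\tfrac12|u|^2+\mu\big),\quad\big(\tfrac12|u|^2+\mu\big)I .
\]
Both collision operators vanish on the states $Y_\theta=(F_\theta,n,u)$, where $\theta=(n,u,\tilde u,T)\in\R^8$ and
\[
F_\theta=\Big[\exp\Big(\frac{|v-\tilde u|^2-|\tilde u-u|^2+2gn}{2T}\Big)-1\Big]^{-1},\qquad T>0,\quad|\tilde u-u|^2<2gn .
\]
The cloud and the condensate may thus have different velocities in equilibrium. Inserting $Y_\theta$ into \eqref{cons} gives the two-fluid equations of Landau,
\begin{equation}\label{Landau}
\left\{\begin{aligned}
&\partial_t(n+\tilde n)+\nabla\cdot(nu+\tilde n\tilde u)=0,\\
&\partial_t(nu+\tilde n\tilde u)+\nabla\cdot(nu\otimes u+\tilde n\tilde u\otimes\tilde u)+\nabla p=0,\\
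&\partial_ts+\nabla\cdot(s\tilde u)=0,\\
&\partial_tu+\nabla\big(\tfrac12|u|^2+\mu\big)=0,\qquad\nabla\times u=0 .
\end{aligned}\right.
\end{equation}
Here $\tilde n$, the pressure $p=\mathcal V+\frac13\int|v-\tilde u|^2F\dd v$ and the entropy $s=\int[(1+F)\ln(1+F)-F\ln F]\dd v$ are evaluated at $F=F_\theta$. The entropy equation is equivalent to the energy equation by Lemma \ref{sym} below. The purpose of this paper is to prove that \eqref{Landau} is the limit of \eqref{ZNG} as $\epsilon\to0$.

\subsection{Well-posedness and hydrodynamic limits.}
System \eqref{Landau} is the basic macroscopic model of a superfluid and the origin of second sound \cite{La}. It was derived formally from the kinetic theory of dilute gases by Kirkpatrick and Dorfman \cite{KD}, and from \eqref{ZNG} in \cite{ZNG,GNZ}. In the mathematical literature see the formal expansions of Allemand \cite{Al} and Jin and Tran \cite{JT}, and the review of Saint-Raymond \cite{SR}. As far as we know, the limit has not been proved for any kinetic model of a superfluid, and no existence theorem covers \eqref{ZNG} with its mean field. The closest rigorous work we know is that of Arkeryd and Nouri \cite{AN}, who solved a simplified two-component model near equilibrium in one space dimension. For spatially homogeneous problems with a condensate we refer to \cite{EV14,EV15,LuoLiu,NT}.

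Without a condensate more is known. The compressible Euler limit of the Boltzmann equation is due to Nishida \cite{Ni} and Caflisch \cite{Ca}. Global solutions for bosons above the critical temperature were constructed in \cite{BJY,LiLu,OW,Zh}. For fermions, hydrodynamic limits were proved by Jiang, Xiong and Zhou \cite{JXZ}, Jiang and Zhou \cite{JZ}, and Sampaio \cite{Sa}.

Our starting point is the idea of \cite{JXZ}. In the variables $(V_\|,V_\bot)$, the cubic collision terms can be estimated with all arguments in $L^2_v$. They then fit into a macro-micro energy estimate that is uniform in $\epsilon$. This remains possible below the critical temperature, because the gap $gn$ keeps $F_\theta$ bounded. Three further difficulties have to be met.

First, $U$ is a local function of the densities, so $\nabla_xU\cdot\nabla_vF$ loses one derivative. The same loss occurs in the Vlasov--Dirac--Benney equation \cite{BB} and in thick sprays. For those equations Han-Kwan and Rousset \cite{HR} and Ertzbischoff and Han-Kwan \cite{EH} overcame it under a Penrose condition, by averaging along characteristics. We need a method compatible with collisions of size $1/\epsilon$, and we use a bounded compensating operator in the spirit of Kawashima \cite{Ka}. Its principal part is the multiplier with which Jabin, Lin and Tadmor \cite{JLT} prove averaging lemmas; see also \cite{AL}. The mean field and the condensate perturb its positive commutator by a finite rank form which is not small. We remove this form by averaging along the collisionless flow, as is done in Mourre theory \cite{Mo}. This succeeds because the flow has no eigenvalue: sound waves of the condensate are Landau damped.

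Second, the amplitude does not tend to zero with $\epsilon$. We therefore decompose around a local equilibrium, following Liu, Yang and Yu \cite{LYY}. We symmetrize \eqref{Landau} by Godunov's method for systems with a constraint \cite{Go}. An exponential factor borrowed from Guo \cite{Gu} removes a term that grows in $v$.

Third, $C_{12}$ integrates over a surface that moves with $(n,u)$. We treat it as a Radon transform depending on parameters.

{\bf Notation.} The reference state is $\theta_0=(n_0,0,0,1)$, the unit temperature being a choice of units. Put $M=F_{\theta_0}$, $\psi=\sqrt{M(1+M)}$, and write
\[
F=M+\psi f,\qquad n=n_0+m,\qquad y=(f,m,u)\in\cH:=L^2(\R^3)\times\R\times\R^3 .
\]
We identify $Y$ with $y$, write $y_\theta$ for $Y_\theta$, and write $y_f$ for the first component of $y$. The usual product and norm of $\cH$ are $(\cdot,\cdot)$ and $|\cdot|$. Let $\la v\ra=(1+|v|^2)^{1/2}$. The norms $|\cdot|_\nu$, $|\cdot|_{1/\nu}$, $|\cdot|_\pm$ are obtained by measuring $f$ in $L^2(\la v\ra\mathrm dv)$, $L^2(\la v\ra^{-1}\mathrm dv)$, $H^{\pm2}$ respectively. Double bars denote the $L^2_x$ norm of these quantities, and
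\[
\|y\|_k^2=\sum_{|\alpha|+|\beta|\leqslant k}\|\partial_x^\alpha\partial_v^\beta y\|^2,
\]
where $\partial_vy=(\partial_vf,0,0)$. The norms $\|y\|_{k,\nu}$ and $\|y\|_{k,1/\nu}$ are defined likewise. Let $\cX$ be the set of $y$ with $f$ in the Schwartz class. Let $\pi y$ be the finite list consisting of $m$, $u$ and the moments $\int v^\beta\psi f\dd v$, $|\beta|\leqslant3$.

Set $\varrho(y)=\int\psi f\dd v$, $\dot U(y)=2g(m+\varrho)$, $\dot\mu(y)=g(m+2\varrho)$, and
\[
\cS y=\big(f+\dot U(y)\psi,\ \dot\mu(y),\ n_0u\big),\qquad\la y,\bar y\ra=(\cS y,\bar y).
\]
Then $\la y,y\ra=|f|^2-2g\varrho^2+g(m+2\varrho)^2+n_0|u|^2$. This is the Hessian at $\theta_0$ of the free energy $e-s-\mu(\theta_0)\rho$. It is positive definite exactly when
\begin{equation}\label{stab}
2g\int M(1+M)\dd v<1,
\end{equation}
which we assume from now on. The integral is at most $(2\pi)^{3/2}(\pi/gn_0)^{1/2}$, so \eqref{stab} holds if $32\pi^4g<n_0$.

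Since $\nabla M=-v\psi^2$, system \eqref{ZNG} becomes $\partial_ty+\cT(y)=\epsilon^{-1}\cC(y)$, with
\begin{align*}
\cC(y)&=\Big(\psi^{-1}(C_{22}+C_{12}),\ -\textstyle\int C_{12}\dd v,\ 0\Big),\\
\cT(y)&=\cA(\nabla)y+\Big(-E\cdot\nabla_vf+\tfrac12(1+2M)(v\cdot E)f,\ \nabla\cdot(mu),\ \tfrac12\nabla|u|^2\Big),\\
\cA(\xi)y&=\Big(\xi\cdot v\,\big(f+\dot U(y)\psi\big),\ n_0\,\xi\cdot u,\ \dot\mu(y)\,\xi\Big),\qquad E=\nabla_xU .
\end{align*}
The operator $\cA(\xi)$ is the product of $\cS$ and the self-adjoint map $(f,m,u)\mapsto(\xi\cdot v\,f,\xi\cdot u,m\xi)$. Hence it is self-adjoint for $\la\cdot,\cdot\ra$. Throughout, $N\geqslant9$ is an integer, and constants $c,C>0$ depend only on $N,g,n_0,b$.

\subsection{Main results.}
The first theorem gives solutions uniformly in the Knudsen number.

\begin{theorem}\label{th1}
Assume \eqref{cut} and \eqref{stab}. There are $\delta_0,c_0,C_0>0$ with the following property. Let $0<\epsilon\leqslant1$ and $0<\delta\leqslant\delta_0$, and let the initial state satisfy
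\[
F^{in}\geqslant0,\qquad\nabla\times u^{in}=0,\qquad\|y^{in}\|_N\leqslant\delta .
\]
Then \eqref{ZNG} has a solution $y^\epsilon$ on $[0,t_\epsilon]$, $t_\epsilon=c_0/(\delta+\epsilon)$, with $F\geqslant0$, $n>0$, $\|y^\epsilon\|_{N,\nu}\in L^2(0,t_\epsilon)$ and
\[
\sup_{0\leqslant t\leqslant t_\epsilon}\|y^\epsilon(t)\|_N\leqslant C_0\delta .
\]
It is the only solution with $\|y\|_{N,\nu}\in L^2(0,t_\epsilon)$ and $\sup_t\|y\|_N\leqslant C_0\delta_0$.
\end{theorem}

The second theorem is the two-fluid limit.

\begin{theorem}\label{th2}
Let $y^{in}$ be as in Theorem \ref{th1} and independent of $\epsilon$. Let $\theta^{in}(x)$ be the state near $\theta_0$ determined by $\sW(Y_{\theta^{in}})=\sW(Y^{in})$. Then \eqref{Landau} has a unique solution $\theta$ on $[0,c_0/\delta)$ with datum $\theta^{in}$ and $\sup_t\|\theta-\theta_0\|_{H^N}\leqslant C\delta$. For all $0<\epsilon\leqslant1$ and $0\leqslant t\leqslant t_\epsilon$,
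\[
\|y^\epsilon(t)-y_{\theta(t)}\|_{N-2}\leqslant C\delta\big(e^{-ct/\epsilon}+\epsilon(1+t)\big).
\]
\end{theorem}

The data need not be well prepared. Every small irrotational $H^N$ datum for \eqref{Landau} is reached, by taking $Y^{in}=Y_{\theta^{in}}$. The time $1/\delta$ is the scale on which the nonlinear terms of \eqref{Landau} become effective.

We do not treat large amplitudes, the quantum pressure, or a constant rate $b$. For constant $b$ the collision frequency contains $(|v-u|^2-4gn)_+^{1/2}$, which is not differentiable. The cutoff at the diagonal in \eqref{cut} removes this threshold singularity.

Section \ref{sec2} collects estimates for the collision terms and constructs the compensating operator. Theorem \ref{th1} is proved in Section \ref{sec3}, and Theorem \ref{th2} in Section \ref{sec4}.

\section{Some basic estimates}\label{sec2}

\subsection{Estimates for the collision terms}
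As in \cite{JXZ} we use the formula (see \cite{Gl})
\begin{equation}\label{carl}
\mathrm dB=2|V_\||^{-1}\dd V_\bot\dd V_\|,\qquad V_\|\in\R^3,\quad V_\bot\in(V_\|)^\perp .
\end{equation}
This measure is invariant under the exchange of $V_\|$ and $V_\bot$. The next lemma is the version of \cite[Lemma 2.1]{JXZ} that we need, with bosonic weights and velocity derivatives.

\begin{lemma}\label{tri}
Write $\psi^{-1}C_{22}(\psi\phi)=Q_2(\phi,\phi)+Q_3(\phi,\phi,\phi)$ with $Q_r$ multilinear. Each $\partial_v^\beta Q_r(\phi^1,\dots,\phi^r)$ is a finite sum of terms $Q(\partial^{\beta_1}\phi^1,\dots,\partial^{\beta_r}\phi^r)$ with $\sum|\beta_i|\leqslant|\beta|$, where $Q$ is multilinear and
\begin{equation}\label{triest}
|Q(\phi^1,\dots,\phi^r)|_{1/\nu}\leqslant C\sum_i|\phi^i|_\nu\prod_{l\neq i}|\phi^l|,\qquad
\big|\la v\ra^{-1}Q(\phi^1,\dots,\phi^r)\big|\leqslant C\prod_l|\phi^l| .
\end{equation}
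\end{lemma}

\begin{proof}
The function $e^{|v|^2/4}\psi$ and its inverse are bounded together with all derivatives. For fixed $(V,\sigma)$, the derivative $\partial_v$ acts by Leibniz's rule. Let $\chi=e^{-|v|^2/8}$. We use $|v|^2+|v_*|^2=|v'|^2+|v_*'|^2$ before differentiating the weights. Then each $Q$ is dominated by the $\mathrm dB$-integral of the modulus of one of
\begin{equation}\label{list}
\chi_*\ff\fg_*,\qquad\chi_*\ff'\fg_*',\qquad\chi_*^2\ff'\fg_*'\fh_*,\qquad\chi'\chi_*'\ff'\fg_*'\fh,\qquad\chi_*\chi'\ff\fg_*\fh',
\end{equation}
or of the last one with $v'$ and $v_*'$ exchanged.

The first integral is at most $C\la v\ra|\fg|_{L^2}|\ff(v)|$. For the second and third, multiply by a test function and apply the Cauchy--Schwarz inequality in $\mathrm d\sigma\dd v_*\dd v$, with $\ff'\fg_*'$ as one factor. This measure is invariant under collisions. Moreover
\[
|V|\leqslant\la v'\ra+\la v_*'\ra,\qquad|V|\chi_*^{1/2}\leqslant C\la v\ra .
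\]
Sharing $|V\cdot\sigma|$ equally between the two factors gives the first bound in \eqref{triest}. Putting all of it with the test function gives the second.

For the last two terms in \eqref{list} it is enough to prove
\begin{equation}\label{sup}
\sup_v\int\chi'\chi_*'|\ff'\fg_*'|\dd B\leqslant C|\ff||\fg|,\qquad\sup_v\int\chi_*\chi'|\fg_*\fh'|\dd B\leqslant C|\fg||\fh| .
\end{equation}
By \eqref{carl},
\[
\int\frac{|V_\||}{|V_\bot|}|\ff'\chi_*'|^2\dd B=2\int|\ff(v+V_\|)|^2\int_{(V_\|)^\perp}\frac{\chi^2(v+V_\bot)}{|V_\bot|}\dd V_\bot\dd V_\|\leqslant C|\ff|^2,
\]
since $|V_\bot|^{-1}$ is locally integrable on a plane. Together with the symmetric bound for $\fg$, this gives the first estimate. The second follows from
\[
\int\frac{|\fg_*|^2}{|V_\||}\dd B=4\pi|\fg|^2,\qquad\int|V_\||\,|\chi_*\chi'\fh'|^2\dd B\leqslant C|\fh|^2 .
\]
Note that \eqref{sup} holds with any Gaussian in place of $\chi$.
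\end{proof}

We turn to $C_{12}$. Let $(n,u)$ depend smoothly on a parameter $\lambda$ in a small ball, with value $(n_0,0)$ at $\lambda=0$. Let $a(\lambda,v_2,v_3)$ be smooth and supported in a fixed compact subset of $\{v_2\neq v_3\}$. For $i\in\{1,2,3\}$ define an \emph{exchange operator} $R_\lambda$ by
\[
\int R_\lambda[\ff,\fg,\fh]\,\varphi\dd v=\int a\,\ff(v_1)\fg(v_2)\fh(v_3)\varphi(v_i)\dd\Sigma .
\]
Its values are supported in a fixed ball.

\begin{lemma}\label{exch}
\begin{itemize}
\item[(a)] A first derivative of $R_\lambda[\ff,\fg,\fh]$ in $\lambda$ or $v$ is a finite sum of exchange operators, in each of which at most one argument is differentiated, once.
\item[(b)] The $L^2$ norm of $R_\lambda[\ff,\fg,\fh]$ is at most $C$ times the $L^2$ norm of any one argument times the $L^\infty$ norms of the other two.
\item[(c)] Fix all arguments but the $l$-th to be $1$. If $l=i$, then $R_\lambda$ is multiplication by a smooth function of $(\lambda,v)$. If $l\neq i$, it is compact on $L^2$. In both cases $\|R_\lambda-R_0\|_{L^2\to L^2}\leqslant C|\lambda|^{1/2}$.
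\end{itemize}
\end{lemma}

\begin{proof}
Any pair $(v_i,v_l)$, $l\neq i$, is a system of coordinates with unit Jacobian. In these coordinates $\Phi$ is $v_i\cdot v_l$ plus a function of $v_i$ plus a function of $v_l$. The gradient $\nabla_{v_l}\Phi$ equals $v_i-u$ if $i\neq1$, and $\pm(v_3-v_2)$ if $i=1$. So it does not vanish on $\{\Phi=0\}\cap\operatorname{supp}a$.

It follows that the three marginals of $|a|\dd\Sigma$ have bounded densities, and the Cauchy--Schwarz inequality gives (b). For (a), write
\[
\partial[\boldsymbol\delta(\Phi)]=\partial\Phi\,|\nabla_{v_l}\Phi|^{-2}\,\nabla_{v_l}\Phi\cdot\nabla_{v_l}[\boldsymbol\delta(\Phi)]
\]
and integrate by parts in $v_l$. The case $l=i$ of (c) follows from (a).

If $l\neq i$, then $R_\lambda=(2\pi)^{-1}\int_\R R_{\lambda,\tau}\dd\tau$, where $R_{\lambda,\tau}$ is the Hilbert--Schmidt operator with kernel $ae^{\mathrm i\tau\Phi}$. Expand $a$ in a Fourier integral and use Plancherel's theorem. This gives
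\[
\|R_{\lambda,\tau}\|\leqslant C\la\tau\ra^{-3/2},\qquad\|\partial_\lambda R_{\lambda,\tau}\|\leqslant C\la\tau\ra^{-1/2}.
\]
So the integral converges in norm and $R_\lambda$ is compact. Finally,
\[
\|R_\lambda-R_0\|\leqslant C\int\min\big(\la\tau\ra^{-3/2},|\lambda|\la\tau\ra^{-1/2}\big)\dd\tau\leqslant C|\lambda|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Properties of the linear operator $\cL$}
Let $\cL=-D\cC(0)$, and let $\cN\subset\cX$ be the eight-dimensional space
\[
\cN=\big\{\big(\psi(a_0+a_1\cdot v+\tfrac12a_2|v|^2),m,u\big):\ a_0+gm=a_2gn_0\big\}.
\]
Orthogonality refers to $\la\cdot,\cdot\ra$. We denote by $\bP$ the projection onto $\cN$, and set $\bP^\perp=I-\bP$.

\begin{proposition}\label{lin}
\begin{itemize}
\item[(i)] $\cL$ is symmetric for $\la\cdot,\cdot\ra$, its null space is $\cN$, and
\[
|\cL y|_{1/\nu}\leqslant C|y|_\nu,\qquad\la\cL y,y\ra\geqslant c|\bP^\perp y|_\nu^2 .
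\]
\item[(ii)] For $1\leqslant l\leqslant N$,
\[
\sum_{|\beta|=l}\big(\partial_v^\beta\cL y,\partial_v^\beta y\big)\geqslant c\sum_{|\beta|=l}|\partial_v^\beta y|_\nu^2-C\sum_{|\beta|<l}|\partial_v^\beta y|_\nu^2 .
\]
\item[(iii)] $\cN$ is the tangent space of $\{y_\theta\}$ at $\theta_0$, and $\ker D\sW(0)=\cN^\perp$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $f=\psi\phi$ and $\mathsf l=\ln\frac F{1+F}$. The bracket in \eqref{C12} equals $F_1(1+F_2)(1+F_3)(e^{\mathsf l_2+\mathsf l_3-\mathsf l_1}-1)$. On $\{\Phi=0\}$ we have $|v_1|^2-|v_2|^2-|v_3|^2=2gn-|u|^2$. So the linearization of the bracket is $\psi_1\psi_2\psi_3(gm+\phi_2+\phi_3-\phi_1)$. Since $\dot U-\dot\mu=gm$, we find that $\la\cL\cdot,\cdot\ra$ is the symmetric form associated with
\begin{align*}
\la\cL y,y\ra={}&\frac14\iint\psi\psi_*\psi'\psi_*'(\phi+\phi_*-\phi'-\phi_*')^2\dd B\dd v\\
&+n_0\int b\,\psi_1\psi_2\psi_3(gm+\phi_2+\phi_3-\phi_1)^2\dd\Sigma,
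\end{align*}
where $\Sigma$ is taken at $(n_0,0)$. The first integral vanishes exactly when $\phi=a_0+a_1\cdot v+\frac12a_2|v|^2$. By \eqref{cut}, the second then vanishes exactly when $gm+a_0=a_2gn_0$.

We have $(\cL y)_f=\nu(v)f-Kf+m\varphi_0$ with $\varphi_0\in C_c^\infty$. As in the proof of Lemma \ref{tri}, $c\la v\ra\leqslant\nu\leqslant C\la v\ra$ and $|\partial^\beta\nu|\leqslant C\la v\ra$. We claim that
\begin{equation}\label{Kb}
\partial^\beta Kf=\sum_{|\beta'|\leqslant|\beta|}K_{\beta\beta'}\partial^{\beta'}f,\qquad K_{\beta\beta'}\text{ compact on }L^2 .
\end{equation}
For the part coming from $C_{12}$ this is Lemma \ref{exch}. The part coming from $C_{22}$ is
\[
\int(\psi_*\psi_*'f'+\psi_*\psi'f_*'-\psi'\psi_*'f_*)\dd B .
\]
By \eqref{carl}, the corresponding kernels $K_{\beta\beta'}(v,\bar v)$ are bounded by
\[
C|v-\bar v|e^{-c|v|^2-c|\bar v|^2}+\frac{C}{|v-\bar v|}\exp\Big(-c|v-\bar v|^2-c\frac{(|v|^2-|\bar v|^2)^2}{|v-\bar v|^2}\Big).
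\]
This is Grad's bound. The kernel is locally square integrable, and its integral in either variable tends to zero as the other tends to infinity \cite[Chapter 3]{Gl}. Compactness follows by Schur's test.

Hence $\la\cL y,y\ra$ is $\int\nu f^2+m^2+|u|^2$ plus a compact form. Suppose $y_k\in\cN^\perp$, $|y_k|_\nu=1$ and $\la\cL y_k,y_k\ra\to0$. Every weak limit lies in $\cN\cap\cN^\perp=\{0\}$, so the compact part tends to zero, a contradiction. This proves (i). A compact operator satisfies $|K_{\beta\beta'}\varphi|\leqslant\eta|\varphi|+C_\eta|\varphi|_{H^{-1}}$ for every $\eta>0$, so \eqref{Kb} gives (ii).

Differentiating $\ln\frac{F_\theta}{1+F_\theta}$ at $\theta_0$ gives $\phi=(\frac12|v|^2+gn_0)\,\mathrm dT+v\cdot\mathrm d\tilde u-g\,\mathrm dn$. This identifies the tangent space with $\cN$. Let $y^\circ\in\cN$ have coefficients $a_0,a_1,a_2$, and write $D\sW(0)y=(\dot\rho,\dot j,\dot e,u)$. Then
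\[
\la y^\circ,y\ra=\dot\mu(y^\circ)\dot\rho+a_1\cdot\dot j+a_2\big(\dot e-\mu(\theta_0)\dot\rho\big)+n_0(u^\circ-a_1)\cdot u .
\]
So $\ker D\sW(0)\subset\cN^\perp$. Equality holds because the kernel has codimension at most $8$.
\end{proof}

\subsection{A compensating operator}
In this subsection $\cH$ is complexified and $D_v=-\mathrm i\nabla_v$. For $\omega\in\mathbb S^2$, let $\cH_\omega$ be the subspace on which $u$ is parallel to $\omega$. It is invariant under $\cA(\omega)$.

\begin{lemma}\label{comp}
There are $\ell\geqslant1$ and operators $\cB(\omega)=\cB_0(\omega)-\cK(\omega)$, symmetric for $(\cdot,\cdot)$, such that, uniformly in $\omega$,
\[
\cB_0(\omega)y=\Big(\frac{\omega\cdot D_v}{\la D_v/\ell\ra}f,0,0\Big),\qquad|\cK(\omega)y|_++|\cK(\omega)y|_\nu\leqslant C|y|_-,
\]
the operator $\cB(\omega)$ is bounded for each of $|\cdot|$, $|\cdot|_\nu$, $|\cdot|_-$, and
\begin{equation}\label{pos}
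2\re\big(\mathrm i\cA(\omega)y,\cB(\omega)y\big)\geqslant c|y|_-^2\qquad\text{for }y\in\cH_\omega,\ |y|_\nu<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By rotation invariance we may fix $\omega$. Write $\cA=\cA(\omega)$ and $\varsigma=\omega\cdot v$. The symbol $\sigma_\ell(\eta)=\omega\cdot\eta/\la\eta/\ell\ra$ is bounded and Lipschitz. So $\cB_0$ is bounded on $H^{-2}$, on $L^2$ and on $L^2(\la v\ra^2\mathrm dv)$, and by interpolation on $L^2(\la v\ra\mathrm dv)$.

\emph{Step 1: the commutator.} We have $\mathrm i[\sigma_\ell(D_v),\varsigma]=G_\ell(D_v)$, where
\[
G_\ell=\omega\cdot\nabla\sigma_\ell=\frac{1+|\eta\times\omega|^2/\ell^2}{\la\eta/\ell\ra^3},\qquad\la\eta/\ell\ra^{-3}\leqslant G_\ell\leqslant1 .
\]
Let $[y]^2=(G_\ell(D_v)f,f)+|m|^2+|u|^2$, so that $[y]\geqslant c|y|_-$ uniformly in $\ell\geqslant1$. Then
\[
2\re(\mathrm i\cA y,\cB_0y)=[y]^2+q_\ell(y),\qquad q_\ell(y)=2\re\mathrm i\dot U(y)\big(\sigma_\ell(D_v)(\varsigma\psi),f\big)-|m|^2-|u|^2 .
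\]
Define $q_\infty$ in the same way with $\sigma_\infty=\omega\cdot\eta$. As $\varsigma\psi$ is a Schwartz function,
\begin{equation}\label{ql}
|q_\ell(y)-q_\infty(y)|\leqslant o(1)\,[y]^2\qquad\text{as }\ell\to\infty .
\end{equation}
On $\cH_\omega$, polarization writes $q_\infty(y)$ as a finite sum $\sum_l\pm|\la y,\varphi_l\ra|^2$ with $\varphi_l\in\cX\cap\cH_\omega$.

\emph{Step 2: $\cA$ has no eigenvalue on $\cH_\omega$.} Let $\cA y=\tau y$ with $\tau\in\R$. If $\tau\neq0$, then $(\varsigma-\tau)f=-\dot U(y)\varsigma\psi$. The function $\varsigma\psi/(\varsigma-\tau)$ is not in $L^2$, so $\dot U(y)=0$ and $f=0$. Hence $m=0$, and $\tau u=\dot\mu(y)\omega=0$. If $\tau=0$, then $\cS y=0$ because $u$ is parallel to $\omega$, and $y=0$ by \eqref{stab}.

\emph{Step 3: averaging.} Let $\varphi_l(t)=e^{\mathrm it\cA}\varphi_l$. The first component of $\varphi_l(t)$ is
\[
e^{\mathrm it\varsigma}(\varphi_l)_f+\mathrm i\int_0^te^{\mathrm i(t-t')\varsigma}\,\dot U(\varphi_l(t'))\,\varsigma\psi\dd t',
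\]
so $\varphi_l(t)$ is bounded in $\cX$ on bounded time intervals. For $t_0>0$ define $\cK$ and $\bar q$ by
\[
(\cK y,y)=\sum_l\pm\int_0^{t_0}\Big(1-\frac t{t_0}\Big)|\la y,\varphi_l(t)\ra|^2\dd t,\qquad
\bar q(y)=\sum_l\pm\frac1{t_0}\int_0^{t_0}|\la y,\varphi_l(t)\ra|^2\dd t .
\]
Then $\cK$ has the stated bounds. Differentiating $(\cK y,y)$ along $e^{-\mathrm it\cA}y$ and integrating by parts in $t$ gives
\[
2\re(\mathrm i\cA y,\cK y)=q_\infty(y)-\bar q(y).
\]
The squared Hilbert--Schmidt norm of the $l$-th term of $\bar q$ is at most $\frac2{t_0}\int_0^{t_0}|\la\varphi_l(t),\varphi_l\ra|^2\dd t$. By Step 2, the spectral measure of $\varphi_l$ has no atom. So this quantity tends to zero as $t_0\to\infty$, by Wiener's theorem \cite[Theorem XI.114]{RS}. Fix $t_0$ so that $|\bar q(y)|\leqslant\frac14|y|^2$.

\emph{Step 4: choice of $\ell$.} Write $y=Jy'$, where $J$ applies $G_\ell^{-1/2}(D_v)$ to the first component. Then $|y'|=[y]$. Since $0\leqslant G_\ell^{-1/2}-1\leqslant(|\eta|/\ell)^{3/2}$,
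\[
|\la y-y',\varphi_l(t)\ra|\leqslant|y'|\,|(J-I)\cS\varphi_l(t)|\leqslant C\ell^{-3/2}[y],\qquad0\leqslant t\leqslant t_0 .
\]
Thus $|\bar q(y)|\leqslant(\frac14+C\ell^{-3/2})[y]^2$. With \eqref{ql}, for $\ell$ large,
\[
2\re(\mathrm i\cA y,\cB y)=[y]^2+(q_\ell-q_\infty)(y)+\bar q(y)\geqslant\tfrac12[y]^2 .
\]
These computations hold for $y\in\cX\cap\cH_\omega$, and \eqref{pos} extends by density.
\end{proof}

We shall use the Fourier multipliers in $x$
\[
\Lambda=\epsilon^{1/2}|D_x|\la\epsilon D_x\ra^{-1/2},\qquad\widetilde\Lambda=\epsilon^{-1/2}\la\epsilon D_x\ra^{1/2},\qquad
\cB_\epsilon=\frac{\epsilon|D_x|}{\la\epsilon D_x\ra}\,\cB\Big(\frac{D_x}{|D_x|}\Big).
\]
Their symbols satisfy
\begin{equation}\label{symb}
\Lambda\widetilde\Lambda=|D_x|,\qquad\widetilde\Lambda\leqslant\epsilon^{-1/2}+\Lambda,\qquad\widetilde\Lambda\,\frac{\epsilon|D_x|}{\la\epsilon D_x\ra}=\Lambda,\qquad\frac{\epsilon|D_x|}{\la\epsilon D_x\ra}\leqslant\epsilon^{1/2}\Lambda .
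\end{equation}

\begin{lemma}\label{four}
Let $\varphi$ and $\mathsf e$ be scalar functions of $x$, and let $\mathsf c$ and $\zeta$ be $\cH$-valued. Then
\begin{align}
\Big|\int(\mathsf c\,\partial_k\varphi,\zeta)\dd x\Big|&\leqslant C\|\mathsf c\|_5\,\|\Lambda\varphi\|\,\|\widetilde\Lambda\zeta\|_-,\label{prod}\\
\big\|[\epsilon D_x\la\epsilon D_x\ra^{-1},\mathsf e]\,\partial_k\varphi\big\|&\leqslant C\|\mathsf e\|_{H^3}\|\varphi\| .\label{comm}
\end{align}
\end{lemma}

\begin{proof}
We have $|\xi'|\leqslant C\Lambda(\xi')\widetilde\Lambda(\xi)\la\xi-\xi'\ra^{1/2}$ and $\sum_\xi\la\xi\ra^{1/2}|\hat{\mathsf c}(\xi)|_+\leqslant C\|\mathsf c\|_5$. So \eqref{prod} follows from Young's inequality. The symbol $\mathsf a(\xi)=\epsilon\xi/\la\epsilon\xi\ra$ satisfies $|\mathsf a|\leqslant1$ and $|\nabla\mathsf a|\leqslant C/|\xi|$. Hence $|\mathsf a(\xi)-\mathsf a(\xi')||\xi'|\leqslant C|\xi-\xi'|$, which gives \eqref{comm} in the same way.
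\end{proof}

\section{The existence of solutions}\label{sec3}
We first change unknowns so that the stiff terms act on the microscopic part only. We then solve a viscous approximation and estimate it uniformly. In this section $\|y\|_N$ is always below a small constant that does not depend on $\epsilon$.

\subsection{The macro-micro decomposition}
By Proposition \ref{lin}(iii), $D\sW(0)$ maps $\cN$ bijectively onto $\R^8$. Define $w=w(y)\in\cN$ by
\[
D\sW(0)w=\sW(y)-\sW(0).
\]
Then $w=\bP y+O(|\pi y|^2)$. By the inverse function theorem, for small $w$ there is a unique equilibrium $\cY(w)=y_\theta$ near $0$ with $w(\cY(w))=w$. The map $\cY$ is smooth with values in $\cX$, because $T<2$, and $\cY(w)=w+O(|w|^2)$. Note that $U-U(\theta_0)=\dot U(w)$. We set
\[
\Theta=e^{-\dot U(w)/2},\qquad h=\Theta^{-1}\bP^\perp\big(y-\cY(w)\big),\qquad z=w+h .
\]
Conversely, the implicit function theorem gives
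\begin{equation}\label{inv}
y=\cY(w)+h^\flat,\qquad h^\flat=\Theta h+\mathsf r(w,\pi h),
\end{equation}
where $\mathsf r$ is smooth and $\cN$-valued, $\mathsf r(w,0)=0$ and $D\mathsf r(0)=0$. So $\|z\|_k$ and $\|y\|_k$ are equivalent for $2\leqslant k\leqslant N$, and so are the weighted norms. The last component of $w$ is $u$, while those of $h$ and $h^\flat$ vanish.

We call \emph{admissible} any finite sum of terms $\mathsf c\,\partial_k\varphi$ in which $\varphi$ is a linear functional of $\pi z$ and $\mathsf c$ is $\cH$-valued with $\|\mathsf c\|_N\leqslant C\|z\|_N$. Define $\cF_k$ by $D\sW(0)\cF_k=\sF_k-\sF_k(0)$, $\cF_k\in\cN$. It is a smooth function of $(w,\pi h)$, and we put $\cF_k^0(w)=\cF_k(w,0)$.

\begin{lemma}\label{sys}
For $\nabla\times u=0$, system \eqref{ZNG} is equivalent to
\begin{align}
\partial_tw+\nabla\cdot\cF^0(w)+\bP\cA(\nabla)h&=G_0,\label{eqw}\\
\partial_th+\bP^\perp\cA(\nabla)z+\epsilon^{-1}\cL h&=E\cdot\nabla_vh+G_1+\epsilon^{-1}\Gamma,\label{eqh}
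\end{align}
where $\Gamma=\Theta^{-1}\bP^\perp[\cC(y)+\cL h^\flat]$, and $G_0$, $G_1$ are admissible. In each term of $G_0$ the coefficient $\mathsf c$ is $\cN$-valued, and either $\varphi$ is a functional of $\pi h$ or $\|\mathsf c\|_N\leqslant C\|h\|_N$. Also $\|G_0\|_{N-2}\leqslant C\|h\|_{N-1}$. The sum of the two equations is
\begin{equation}\label{eqz}
\partial_tz+\cA(\nabla)z+\epsilon^{-1}\cL h=E\cdot\nabla_vh+G+\epsilon^{-1}\Gamma,\qquad G\text{ admissible}.
\end{equation}
\end{lemma}

\begin{proof}
The laws \eqref{cons} read $\partial_tw+\nabla\cdot\cF=0$, and the linear part of $\nabla\cdot\cF$ is $\bP\cA(\nabla)z$. Hence $G_0$ is the divergence of a smooth function of $(w,\pi h)$ that vanishes for $h=0$ and has no linear part. This gives \eqref{eqw} with the stated properties. Next,
\[
\partial_th=\Theta^{-1}\bP^\perp\big[\epsilon^{-1}\cC(y)-\cT(y)+D\cY(w)\nabla\cdot\cF\big]-g(\nabla\cdot j)h .
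\]
Since $\cL h^\flat=\Theta\cL h$, the stiff term equals $\epsilon^{-1}(\Gamma-\cL h)$. Since $\nabla\Theta=-\frac12\Theta E$,
\[
\Theta^{-1}\Big(v\cdot\nabla_x-E\cdot\nabla_v+\tfrac12(1+2M)v\cdot E\Big)(\Theta h_f)=v\cdot\nabla_xh_f-E\cdot\nabla_vh_f+M(v\cdot E)h_f .
\]
The terms $M(v\cdot E)h_f$ and $(\nabla\cdot j)h$ are admissible, as $U$ and $j$ are affine in $w$. The rest of $\Theta^{-1}\cT(y)$, together with $\Theta^{-1}\bP\cT(y)$ and the term containing $D\cY$, involves moments only. It has the form $\sum\mathsf b(\pi z)\partial_k\varphi$ with $\mathsf b$ smooth and $\cX$-valued. The terms with $\mathsf b(0)$ complete the linear part $\bP^\perp\cA(\nabla)z$, and those with $\mathsf b(\pi z)-\mathsf b(0)$ are admissible. This proves \eqref{eqh} and \eqref{eqz}.

Conversely, let $z$ solve \eqref{eqw}--\eqref{eqh} and let $r=\partial_ty+\cT(y)-\epsilon^{-1}\cC(y)$. The two equations say that $D\sW(y)r=0$ and $\bP^\perp r=0$. As $D\sW(y)$ is injective on $\cN$, $r=0$.
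\end{proof}

\begin{lemma}\label{sym}
There are operators $S(w)$, $A_k(w)$ on $\cN$, smooth in $w$ and symmetric for $\la\cdot,\cdot\ra$, such that $S(0)=I$ and
\[
S(w)\sum_kD\cF_k^0(w)\,\partial_k\zeta=\sum_kA_k(w)\,\partial_k\zeta
\]
for every $\cN$-valued field $\zeta$ whose last component is irrotational. Moreover, for $C^1$ fields, \eqref{Landau} is equivalent to $\partial_tw+\nabla\cdot\cF^0(w)=0$, $\nabla\times u=0$.
\end{lemma}

\begin{proof}
Let $\sV=T^{-1}\big(\mu+\frac12|u|^2-\tilde u\cdot u,\ \tilde u,\ -1,\ n(u-\tilde u)\big)$. The formula for $\ln(1+1/F_\theta)$ shows that
\begin{equation}\label{gibbs}
-Ds(Y_\theta)=\sV\cdot D\sW(Y_\theta)
\end{equation}
on all variations of $Y$. For an arbitrary field $\theta(x)$, with $u$ not necessarily irrotational, consider the transport terms of \eqref{ZNG}. The map $Ds$ sends them to $\nabla\cdot(s\tilde u)$. The map $D\sW$ sends them to $\nabla\cdot\sF$, plus the term $n(\frac12\nabla|u|^2-u\cdot\nabla u)$ in the momentum component. The gradient of $\theta$ at a point is arbitrary, so \eqref{gibbs} yields the identity of one-forms
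\begin{equation}\label{oneform}
\sV\cdot\mathrm d\sF_k+\mathrm d(s\tilde u_k)+\sum_l\Omega_{kl}\,\mathrm du_l=0,\qquad\Omega_{kl}=\frac nT(\tilde u_ku_l-\tilde u_lu_k),
\end{equation}
on the manifold of equilibria, which we parametrize by $w$. Define
\begin{align*}
\la S\zeta',\zeta\ra&=\mathrm d\sV(\zeta)\cdot\mathrm d\sW(\zeta'),\\
\la A_k\zeta',\zeta\ra&=\mathrm d\sV(\zeta)\cdot\mathrm d\sF_k(\zeta')+\sum_l\mathrm d\Omega_{kl}(\zeta)\,\mathrm du_l(\zeta').
\end{align*}
The exterior derivatives of \eqref{gibbs} and \eqref{oneform} say that these forms are symmetric. As $\Omega$ is antisymmetric, its contribution vanishes on irrotational fields.

The form $S$ is the Hessian of $-s\circ\cY$. Since $\sW\circ\cY$ is affine, it is also the Hessian of $(e-s-\mu(\theta_0)\rho)\circ\cY$. The free energy is critical at $\theta_0$, with Hessian $\la\cdot,\cdot\ra$, so $S(0)=I$.

Finally, for irrotational $u$, \eqref{gibbs} and \eqref{oneform} give
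\[
\sV\cdot(\partial_t\sW+\nabla\cdot\sF)=-\partial_ts-\nabla\cdot(s\tilde u).
\]
The energy component of $\sV$ is not zero, so the energy and entropy equations can replace each other.
\end{proof}

\begin{lemma}\label{gam}
For $k\in\{N-1,N\}$ we have $\|\Gamma\|_{k,1/\nu}\leqslant C\|z\|_N^{1/2}\|h\|_{k,\nu}$.
\end{lemma}

\begin{proof}
Since $\cC(\cY(w))=0$, we must estimate $\cC(\cY(w)+h^\flat)-\cC(\cY(w))+\cL h^\flat$. Write $h^\flat=(f^\flat,m^\flat,0)$, and note that $\|h^\flat\|_{k,\nu}\leqslant C\|h\|_{k,\nu}$.

Apply Lemma \ref{tri} with $\phi=M/\psi+f$. The part coming from $C_{22}$ is a sum of terms $Q_2$ and $Q_3$. In each, one argument is $f^\flat$ and another is $f^\flat$ or $\cY(w)_f$. After differentiation, at most one argument carries more than $k/2$ derivatives. We put the others in $L^\infty_x$, using $H^2_x\subset L^\infty_x$. As $\|\cY(w)\|_{N,\nu}\leqslant C\|z\|_N$, this part is bounded by $C\|z\|_N\|h\|_{k,\nu}$.

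For $C_{12}$ take $\lambda=(w,m^\flat)$ and write
\[
\psi^{-1}C_{12}=R^0_\lambda+R^1_\lambda[f^\flat]+R^2_\lambda[f^\flat,f^\flat],
\]
where the $R^r_\lambda$ are sums of exchange operators. The function $R^0_\lambda$ is smooth in $(\lambda,v)$ and vanishes for $m^\flat=0$. After its linear part is removed, it contributes at most $C\|z\|_N\|h\|_k$.

It remains to differentiate $(R^1_\lambda-R^1_0)[f^\flat]+R^2_\lambda[f^\flat,f^\flat]$. If no derivative falls on $\lambda(x)$ in the first term, Lemma \ref{exch}(a),(c) gives the bound $C\|\lambda\|_{L^\infty}^{1/2}\|h\|_k$. By Lemma \ref{exch}(a), every other term is a product of derivatives of $\nabla\lambda$ and of an exchange operator acting on derivatives of $f^\flat$. It has at least two such factors, one of which comes from $f^\flat$, and their orders add up to at most $k$. No more than $k$ derivatives fall on any $\lambda$. At most one order exceeds $k/2$. Since $k\geqslant8$ and $H^4_{x,v}\subset L^\infty_{x,v}$, all other factors are bounded, and Lemma \ref{exch}(b) gives $C\|z\|_N\|h\|_k$. The second component of $\cC$ is a moment of $C_{12}$ and obeys the same bounds.
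\end{proof}

\subsection{Construction of local solutions}
For $0<\iota\leqslant1$, the \emph{viscous system} is obtained by adding $\iota\Delta_xw$ and $\iota\Delta_xh$ to the right sides of \eqref{eqw} and \eqref{eqh}. It preserves the condition $\nabla\times u=0$. Let
\[
\tn z^2=\sup_{[0,t_1]}\|z\|_N^2+\int_0^{t_1}\big(\iota\|\nabla_xz\|_N^2+\epsilon^{-1}\|z\|_{N,\nu}^2\big)\dd t .
\]

\begin{lemma}\label{loc}
There are $A,\delta_1>0$ independent of $\epsilon$ and $\iota$, and $t_1=t_1(\epsilon,\iota)>0$, such that for $\|z^{in}\|_N\leqslant\delta_1$ the viscous system has a solution on $[0,t_1]$ with $\tn z\leqslant A\|z^{in}\|_N$.
\end{lemma}

\begin{proof}
Write the viscous form of \eqref{eqz} as
\begin{equation}\label{it}
\partial_tz-\iota\Delta_xz+\big((v\cdot\nabla_x-E\cdot\nabla_v+\epsilon^{-1}\nu)z_f,0,0\big)=\mathcal R(z)+\epsilon^{-1}\Gamma(z).
\end{equation}
By Lemma \ref{sys} and \eqref{Kb}, $\|\mathcal R(z)\|_N\leqslant C_\epsilon(\|z\|_N+\|\nabla_xz\|_N)$. Given $\bar z$, solve the linear drift-diffusion equation \eqref{it} with $E$, $\mathcal R$ and $\Gamma$ evaluated at $\bar z$.

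Estimate $\partial_x^\alpha\partial_v^\beta z$ in $L^2$, with weights decreasing in $|\beta|$ to absorb the derivatives of $\nu$. The commutator with $E\cdot\nabla_v$ is bounded by $C\|\nabla_x\bar z\|_N\|z\|_N$. With Lemma \ref{gam} we obtain
\[
\tn z^2\leqslant C\|z^{in}\|_N^2+\big(C_{\epsilon,\iota}t_1^{1/2}+C\tn{\bar z}^{1/2}\big)\big(\tn{\bar z}+\tn z\big)\tn z .
\]
Choose $A$ large, then $\delta_1$ and $t_1$ small. The map $\bar z\mapsto z$ then preserves the set $\{\tn z\leqslant A\|z^{in}\|_N\}$, which is convex and closed in $L^2_{t,x}(\cH)$.

On the image, $\|\partial_tz\|_{1/\nu}$ is bounded in $L^2_t$, so the image is precompact by the Aubin--Lions lemma. On this set, convergence in $L^2_{t,x}(\cH)$ implies convergence of $\|\cdot\|_{N-1}$ in $L^2_t$. By the second bound in \eqref{triest} and Lemma \ref{exch}, all terms then converge in the sense of distributions. So the map is continuous, and Schauder's theorem gives a fixed point.
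\end{proof}

In the next two subsections $z$ is a solution of the viscous system with $\nabla\times u=0$. The top order computations are justified by mollifying in $v$, since $\nabla_x\partial_x^\alpha z\in L^2$. Our dissipation rate is
\[
\cD=\frac1\epsilon\|h\|_{N,\nu}^2+\sum_{|\alpha|=N}\|\Lambda\partial_x^\alpha z\|_-^2 .
\]
At frequencies above $1/\epsilon$, its second term controls half an extra derivative of the moments of $z$.

\subsection{Microscopic energy estimate}
For $k\in\{N-1,N\}$ and $0\leqslant l\leqslant k$, let
\[
H_{k,l}=\sum_{|\beta|=l}\ \sum_{|\alpha|\leqslant k-l}\|\partial_x^\alpha\partial_v^\beta h\|^2,\qquad
D_{k,l}=\sum_{|\beta|=l}\ \sum_{|\alpha|\leqslant k-l}\|\partial_x^\alpha\partial_v^\beta h\|_\nu^2,
\]
except that $H_{k,0}$ is computed with the product $\la\cdot,\cdot\ra$.

\begin{lemma}\label{mic}
For $(k,l)\neq(N,0)$ and $0\leqslant\iota\leqslant1$,
\[
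\ddt H_{k,l}+\frac c\epsilon D_{k,l}\leqslant\frac C\epsilon\sum_{l'<l}D_{k,l'}+C\|z\|_N\|h\|_k+\frac C\epsilon\|z\|_N^{1/2}\|h\|_{k,\nu}^2 .
\]
\end{lemma}

\begin{proof}
Apply $\partial_x^\alpha\partial_v^\beta$ to \eqref{eqh} and pair with $\partial_x^\alpha\partial_v^\beta h$. Here $|\alpha|\leqslant N-1$. The operator $v\cdot\nabla_x-E\cdot\nabla_v$ is skew for $(\cdot,\cdot)$, and the viscosity has a good sign. The commutators with this operator, the finite rank parts of $\bP^\perp\cA(\nabla)$, and $G_1$ involve at most $N$ derivatives of $z$. They contribute at most $C\|z\|_N\|h\|_k$, and so does the finite rank part of $\cS$ when $l=0$. The stiff terms are handled by Proposition \ref{lin}(i),(ii) and Lemma \ref{gam}.
\end{proof}

\subsection{Macroscopic energy estimate}
Define
\begin{align*}
\cE_0&=\sum_{|\alpha|\leqslant N}\int\big(\la S(w)\partial_x^\alpha w,\partial_x^\alpha w\ra+\la\partial_x^\alpha h,\partial_x^\alpha h\ra\big)\dd x,\\
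\mathcal I&=\sum_{|\alpha|=N}\int(\cB_\epsilon\partial_x^\alpha z,\partial_x^\alpha z)\dd x .
\end{align*}
We abbreviate $\mathcal Z=\|z\|_N^3+\|z\|_N^{1/2}\cD$ and $\cD_\iota=\iota\sum_{|\alpha|\leqslant N}\|\nabla_x\partial_x^\alpha z\|^2$.

\begin{lemma}\label{mac}
We have
\begin{align}
\ddt\cE_0+\frac c\epsilon D_{N,0}+c\,\cD_\iota&\leqslant C\mathcal Z,\label{E0}\\
\ddt\mathcal I+c\sum_{|\alpha|=N}\|\Lambda\partial_x^\alpha z\|_-^2&\leqslant\frac C\epsilon D_{N,0}+C\,\cD_\iota+C\mathcal Z .\label{EI}
\end{align}
\end{lemma}

\begin{proof}
Write $\partial^\alpha=\partial_x^\alpha$. Up to errors of $L^2$ norm at most $C\|z\|_N^2$, Leibniz's rule gives
\begin{gather*}
\partial^\alpha(\mathsf c\,\partial_k\varphi)\simeq\mathsf c\,\partial_k\partial^\alpha\varphi,\qquad
\partial^\alpha\nabla\cdot\cF^0(w)\simeq\sum_kD\cF_k^0(w)\partial_k\partial^\alpha w,\\
\partial^\alpha(E\cdot\nabla_vh)\simeq E\cdot\nabla_v\partial^\alpha h+\nabla\partial^\alpha U\cdot\nabla_vh .
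\end{gather*}
For $|\alpha|<N$, the right sides of the first and third relations are themselves errors of this size. For $|\alpha|=N$, the term $\nabla\partial^\alpha U\cdot\nabla_vh$ contains the lost derivative. It has the form $\mathsf c\,\partial_k\partial^\alpha\varphi$ with $\|\mathsf c\|_5\leqslant C\|z\|_N$, and we treat it with the admissible terms.

\emph{Proof of \eqref{E0}.} Pair $\partial^\alpha$ of \eqref{eqw} with $S(w)\partial^\alpha w$, and $\partial^\alpha$ of \eqref{eqh} with $\partial^\alpha h$, in the product $\la\cdot,\cdot\ra$.

Equation \eqref{eqw} has no stiff term, so $\|\partial_tS(w)\|_{L^\infty}\leqslant C\|z\|_N$. By Lemma \ref{sym} and an integration by parts, the term with $\cF^0$ is $O(\|z\|_N^3)$. The term $E\cdot\nabla_v\partial^\alpha h$ is skew up to the finite rank part of $\cS$, and is also $O(\|z\|_N^3)$. The viscosity gives $c\,\cD_\iota-C\|z\|_N^4$. The stiff terms give $c\epsilon^{-1}D_{N,0}-C\|z\|_N^{1/2}\cD$.

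Since $\cA(\nabla)$ is skew, the terms containing it add up to
\begin{equation}\label{cross}
\int\big\la(S(w)-I)\bP\cA(\nabla)\partial^\alpha h,\partial^\alpha w\big\ra\dd x .
\end{equation}
For $|\alpha|<N$ this is $O(\|z\|_N^3)$. For $|\alpha|=N$ we are left with three kinds of terms.

(1) The terms $\int\la\mathsf c\,\partial_k\partial^\alpha\varphi,\partial^\alpha h\ra\dd x$ from \eqref{eqh}. The functionals in $\pi$ and the projection $\bP$ are bounded for $|\cdot|_-$. By \eqref{prod} and \eqref{symb}, these terms are at most
\[
C\|z\|_N\|\Lambda\partial^\alpha z\|_-\big(\epsilon^{-1/2}\|\partial^\alpha h\|+\|\Lambda\partial^\alpha z\|_-\big)\leqslant C\|z\|_N\cD .
\]

(2) The term \eqref{cross}, and the terms of $G_0$ in which $\varphi$ is a functional of $\pi h$. We move $\partial_k$ onto $\partial^\alpha w$. Up to $O(\|z\|_N^3)$, this gives terms of the first kind.

(3) The terms of $G_0$ with $\|\mathsf c\|_N\leqslant C\|h\|_N$. Since $\epsilon^{-1/2}\|h\|_N\leqslant\cD^{1/2}$, they are at most
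\[
C\|h\|_N\|\Lambda\partial^\alpha z\|_-\big(\epsilon^{-1/2}\|z\|_N+\|\Lambda\partial^\alpha z\|_-\big)\leqslant C\|z\|_N\cD .
\]
This proves \eqref{E0}.

\emph{Proof of \eqref{EI}.} Let $\zeta=\partial^\alpha z$ with $|\alpha|=N$. Pair $\partial^\alpha$ of \eqref{eqz} with $\cB_\epsilon\zeta$ in the product $(\cdot,\cdot)$. As $u$ is irrotational, $\hat\zeta(\xi)\in\cH_{\xi/|\xi|}$ for $\xi\neq0$. By \eqref{pos}, the term $\cA(\nabla)\zeta$ produces $c\|\Lambda\zeta\|_-^2$ on the left side. By Lemma \ref{comp} and \eqref{symb},
\[
\|\cB_\epsilon\zeta\|_\nu\leqslant C\|\partial^\alpha h\|_\nu+C\epsilon^{1/2}\|\Lambda\zeta\|_-,\qquad\|\widetilde\Lambda\cB_\epsilon\zeta\|_-\leqslant C\|\Lambda\zeta\|_- .
\]
By the first bound, the term with $\cL$ is at most $\frac c2\|\Lambda\zeta\|_-^2+C\epsilon^{-1}\|\partial^\alpha h\|_\nu^2$, and the term with $\Gamma$ is at most $C\|z\|_N^{1/2}\cD$. By the second bound and \eqref{prod}, each term $\mathsf c\,\partial_k\partial^\alpha\varphi$ contributes at most $C\|z\|_N\|\Lambda\zeta\|_-^2$. The viscosity contributes at most $C\cD_\iota$.

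It remains to estimate $\int(E\cdot\nabla_v\partial^\alpha h,\cB_\epsilon\zeta)\dd x$. In the parts involving $\cK$ or $\partial^\alpha w$ we integrate by parts in $v$, and obtain $O(\|z\|_N^3)$. What is left is
\[
\frac12\int\Big(\Big[\frac{\epsilon D_x}{\la\epsilon D_x\ra}\cdot\frac{D_v}{\la D_v/\ell\ra},\ E\cdot\nabla_v\Big]\partial^\alpha h_f,\ \partial^\alpha h_f\Big)\dd x .
\]
The multiplier in $v$ is bounded and commutes with $E\cdot\nabla_v$. Write $\partial^\alpha=\partial_k\partial^{\alpha'}$ and use \eqref{comm}. The integral is then bounded by $C\|E\|_{H^3}\|\nabla_v\partial^{\alpha'}h\|\|\partial^\alpha h\|\leqslant C\|z\|_N^3$.
\end{proof}

\subsection{Uniform estimate and the existence}
\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
\emph{Uniform estimate.} For a small constant $\kappa>0$ let
\[
\cE=\cE_0+\kappa\,\mathcal I+\sum_{l=1}^N\kappa^lH_{N,l}.
\]
Then $\cE$ is equivalent to $\|z\|_N^2$. We add the estimates of Lemmas \ref{mic} and \ref{mac}, and use
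\[
\|z\|_N\|h\|_N\leqslant\eta\cD+C_\eta\epsilon\|z\|_N^2 .
\]
As long as $\|z\|_N$ stays below a fixed small constant, the terms $\|z\|_N^{1/2}\cD$ are absorbed, and
\begin{equation}\label{main}
\ddt\cE+c\,\cD\leqslant C\big(\epsilon+\cE^{1/2}\big)\cE .
\end{equation}
All constants are independent of $\epsilon$ and $\iota$. If $\delta_0$ and $c_0$ are small, Lemma \ref{loc} and \eqref{main} continue the viscous solution up to $t_\epsilon$, with
\[
\sup_{[0,t_\epsilon]}\|z\|_N^2+\int_0^{t_\epsilon}\cD\dd t\leqslant C\delta^2 .
\]
We let $\iota\to0$ along a subsequence, with the compactness used in Lemma \ref{loc}. By Lemma \ref{sys}, the limit gives a solution of \eqref{ZNG} with the stated bounds. Clearly $n>0$.

\emph{Positivity.} We have $|F|\leqslant Ce^{-|v|^2/4}$ and $1+F>0$. Write $C_{22}+C_{12}=\mathsf G-\mathsf LF$. Here $\mathsf G$ is the sum of $\int F'F_*'(1+F_*)\dd B$ and of the integrals of $F_2F_3$, $F_1(1+F_3)$ and $F_1(1+F_2)$ that appear in \eqref{C12} with outputs $v_1$, $v_2$ and $v_3$. The remaining terms contain the factor $F(v)$. By \eqref{sup},
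\[
\mathsf L\geqslant2\pi\int|v-v_*|F_*\dd v_*-C\geqslant c|v|-C .
\]
Let $\chi=e^{-|v|^2/8}$ and $\mathsf n(t)=\sup_{x,v}\max(-F,0)/\chi$. Using $\chi'\chi_*'=\chi\chi_*$ and \eqref{sup} again, we get $\mathsf G\geqslant-C\mathsf n(t)\chi$. Along the characteristics $\dot x=v$, $\dot v=-E$,
\[
\ddt\frac F\chi=\frac{\mathsf G}{\epsilon\chi}-\Big(\frac{\mathsf L}\epsilon+\frac{v\cdot E}4\Big)\frac F\chi .
\]
The bracket is at least $-C/\epsilon$, because $E$ is small. So $\mathsf n(t)\leqslant C_\epsilon\int_0^t\mathsf n$, and $\mathsf n=0$.

\emph{Uniqueness.} Here $\epsilon$ is fixed. Let $z,\bar z$ be two solutions and $d=z-\bar z$. Subtracting \eqref{eqz} for the two solutions gives
\[
\partial_td+\cA(\nabla)d+\epsilon^{-1}\cL d=E\cdot\nabla_v\bP^\perp d+\sum\mathsf c\,\partial_k\varphi(d)+r+\epsilon^{-1}\big(\Gamma(z)-\Gamma(\bar z)\big).
\]
The sum includes $\nabla\dot U(d)\cdot\nabla_v\bar h$. We have $\|\mathsf c\|_{N-1}\leqslant C\delta_0$ and $\|r\|_1\leqslant C\|d\|_1$. Lemmas \ref{tri} and \ref{exch} give
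\[
\|\Gamma(z)-\Gamma(\bar z)\|_{1,1/\nu}\leqslant C\delta_0\|\bP^\perp d\|_{1,\nu}+C\big(1+\|h\|_{N,\nu}+\|\bar h\|_{N,\nu}\big)\|d\|_1 .
\]
In the exchange terms, the difference of the parameters costs one velocity derivative, which falls on $\bar z$.

Now repeat the proofs of Lemmas \ref{mic} and \ref{mac} for $d$, with $1$ in place of $N$ and with $S=I$. The only terms that required $S$ pair $\mathsf c\,\partial_k\partial^\alpha\varphi(d)$ with $\partial^\alpha\bP d$. By \eqref{prod} they are at most
\[
C\delta_0\|\Lambda\partial^\alpha d\|_-\big(\epsilon^{-1/2}\|d\|_1+\|\Lambda\partial^\alpha d\|_-\big).
\]
The resulting energy $\cE_d$ is equivalent to $\|d\|_1^2$ and satisfies
\[
\ddt\cE_d\leqslant C_\epsilon\big(1+\|h\|_{N,\nu}^2+\|\bar h\|_{N,\nu}^2\big)\cE_d .
\]
Gronwall's lemma gives $d=0$.
\end{proof}

\section{Limit to Landau's two-fluid equations}\label{sec4}
Let $z^\epsilon=w^\epsilon+h^\epsilon$ correspond to the solution of Theorem \ref{th1}.

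\subsection{The limit from the energy estimate}
We apply Lemma \ref{mic} with $k=N-1$ and $\iota=0$. For small $\kappa$, the quantity $H=\sum_l\kappa^lH_{N-1,l}$ is equivalent to $\|h^\epsilon\|_{N-1}^2$, and
\[
\ddt H+\frac c\epsilon H\leqslant C\delta H^{1/2}.
\]
Therefore, on $[0,t_\epsilon]$,
\begin{equation}\label{hdec}
\|h^\epsilon(t)\|_{N-1}\leqslant C\delta\big(e^{-ct/\epsilon}+\epsilon\big),\qquad\int_0^t\|h^\epsilon\|_{N-1}\dd t'\leqslant C\delta\epsilon(1+t).
\end{equation}
By \eqref{eqw},
\begin{equation}\label{wr}
\partial_tw^\epsilon+\nabla\cdot\cF^0(w^\epsilon)=r^\epsilon,\qquad\|r^\epsilon\|_{N-2}\leqslant C\|h^\epsilon\|_{N-1}.
\end{equation}

\subsection{The limiting equations}
\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
Let $0<\epsilon'\leqslant\epsilon$, so that $t_{\epsilon'}\geqslant t_\epsilon$. The difference $d=w^\epsilon-w^{\epsilon'}$ vanishes at $t=0$, its last component is irrotational, and
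\[
\partial_td+\sum_kD\cF_k^0(w^\epsilon)\partial_kd=-\sum_k\big(D\cF_k^0(w^\epsilon)-D\cF_k^0(w^{\epsilon'})\big)\partial_kw^{\epsilon'}+r^\epsilon-r^{\epsilon'} .
\]
Define
\[
Z^2=\sum_{|\alpha|\leqslant N-2}\int\la S(w^\epsilon)\partial_x^\alpha d,\partial_x^\alpha d\ra\dd x .
\]
Both $w^\epsilon$ and $w^{\epsilon'}$ are $O(\delta)$ in $H^N$. Lemma \ref{sym} and \eqref{wr} then give
\[
\ddt Z\leqslant C\delta Z+C\big(\|h^\epsilon\|_{N-1}+\|h^{\epsilon'}\|_{N-1}\big).
\]
Since $\delta t\leqslant c_0$, \eqref{hdec} and Gronwall's lemma yield
\begin{equation}\label{cauchy}
\|w^\epsilon(t)-w^{\epsilon'}(t)\|_{N-2}\leqslant C\delta\epsilon(1+t),\qquad0\leqslant t\leqslant t_\epsilon .
\end{equation}

Thus $w^\epsilon$ converges in $H^{N-2}$, locally uniformly on $[0,c_0/\delta)$, to some $w$ with $\|w\|_N\leqslant C\delta$. By \eqref{hdec} and \eqref{wr}, the limit satisfies $\partial_tw+\nabla\cdot\cF^0(w)=0$ and $\nabla\times u=0$. Define $\theta$ by $y_\theta=\cY(w)$. By Lemma \ref{sym}, $\theta$ solves \eqref{Landau}, and its initial value is $\theta^{in}$. The estimate for $Z$ without source terms shows that this solution is unique.

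Finally we let $\epsilon'\to0$ in \eqref{cauchy}. With \eqref{inv} and \eqref{hdec} we obtain
\[
\|y^\epsilon(t)-y_{\theta(t)}\|_{N-2}\leqslant C\|w^\epsilon(t)-w(t)\|_{N-2}+C\|h^\epsilon(t)\|_{N-2}\leqslant C\delta\big(e^{-ct/\epsilon}+\epsilon(1+t)\big).\qedhere
\]
\end{proof}

\end{document}
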